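\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{p^{\sharp}}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}

\title[Best Sobolev inequalities on bounded domains]{Rigidity and existence of minimizers \\ for the best Sobolev inequality of a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maggi and Villani showed that balls have the worst best Sobolev inequalities, and asked whether this property characterizes them. We prove that it does among bounded Lipschitz domains of $\R^n$, for every $1<p<n$, even if equality is assumed at a single value of the trace. We also show that the best Sobolev inequality of a bounded $C^{1,\alpha}$ domain, $\alpha>\frac12$, always has minimizers. Both statements were known for $C^2$ domains when $n>2p$.
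\end{abstract}

\maketitle

\section*{Introduction}

The Sobolev inequality on $\R^n$, with $n\geq2$ and $1<p<n$, bounds the $L^{p^*}$ norm of a function by the $L^p$ norm of its gradient. On a bounded domain $\Omega$ it fails for functions which do not vanish on the boundary, and one can restore it by adding the norm of the trace \cite{BL85}. The scale invariant exponents are
$$p^*=\frac{np}{n-p},\qquad \ps=\frac{(n-1)p}{n-p},$$
and all the lower bounds for the gradient in terms of these two norms are encoded in the function
$$\Phi_\Omega(T)=\inf\left\{\|\nabla u\|_{L^p(\Omega)}\ :\ \|u\|_{L^{p^*}(\Omega)}=1,\ \|u\|_{L^{\ps}(\partial\Omega)}=T\right\},\qquad T\geq0.$$
It is called the \emph{best Sobolev inequality} of $\Omega$. Its value at $T=0$ is the sharp Sobolev constant of $\R^n$, whatever the domain.

Two models are explicitly known. The first one is the ball $B$, for which $\Phi_B$ vanishes at the value $T_n=(n|B_1|^{1/n})^{1/\ps}$ given by constant functions. Using optimal transport, F.~Maggi and C.~Villani \cite{MV05} proved that every Lipschitz domain satisfies
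\begin{equation}\label{MV}
\Phi_\Omega(T)\geq\Phi_B(T),\qquad 0\leq T\leq T_n.
\end{equation}
This contains the sharp Sobolev inequality and the isoperimetric inequality. They asked whether equality in \eqref{MV} forces $\Omega$ to be a ball. The second model is the half-space $H$, whose minimizers were found in \cite{CL94} for $p=2$ and in \cite{MN17} for every $p$.

On any other domain, one does not know in advance that $\Phi_\Omega(T)$ is attained: both constraints are critical, and a minimizing sequence may concentrate, entirely or in part. This is also the obstacle in the question of Maggi and Villani, because the usual discussion of equality in a transport argument starts from a minimizer. The best results we know of are due to F.~Maggi, R.~Neumayer and I.~Tomasetti \cite{MNT23}. They showed that at most one point of concentration has to be considered, and they ruled it out when $\Omega$ is bounded, of class $C^2$, and $n>2p$. Under these assumptions they deduced that equality in \eqref{MV} at one value $T>0$ characterizes balls. For $C^1$ domains and arbitrary $p$, they reached the same conclusion when equality holds on a whole interval $(0,T_*)$. The condition $n>2p$ leaves out, for instance, all planar domains, and the exponent $p=2$ in dimensions three and four.

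In this work we answer the question of Maggi and Villani for all bounded Lipschitz domains, and we remove the restriction on the dimension from the existence theorem. Throughout the paper, a domain is a non-empty connected open set.

\begin{mainthm}
Let $n\geq2$, $1<p<n$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(i)] If $\Phi_\Omega(T)=\Phi_B(T)$ for some $T\in(0,T_n]$, then $\Omega$ is a ball.
\item[(ii)] If $\Omega$ is of class $C^{1,\alpha}$ for some $\alpha>\frac12\min\{1,\frac{n-p}{p-1}\}$, then for every $T>0$ the infimum $\Phi_\Omega(T)$ is attained, and $\Phi_\Omega(T)<\Phi_H(T)$.
\end{itemize}
\end{mainthm}

Connectedness is necessary in (i), since equality holds for any open set having a ball as an isolated component. We do not know whether (ii) holds for all $C^1$ domains.

Our proof of (i) does not go through an existence theorem. We write the transport argument of \cite{CNV04}, \cite{MV05} as an identity, whose non-negative terms can be localized both in space and in the values of the function. They then pass to the limit along any blow-up of a minimizing sequence, even if mass is lost, and the limit domain turns out to be bounded. This excludes concentration.

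For (ii), we start from the generalized minimizers of \cite{MNT23}, which are functions on the disjoint union of $\Omega$ and $H$. We push the two sheets down to $\Omega$ by taking their maximum, and we show that this lowers the energy. The principle that merging sheets improves a Sobolev quotient is that of Aubin's lemma for finite coverings \cite{Au76}, which was extended to branched coverings of singular spheres in \cite{AM22}. We combine it with an exact formula for the effect of the boundary, which replaces the usual expansion in terms of the mean curvature \cite{AM91}, \cite{W91}, \cite{MNT23}.

The plan of the paper is the following. The first section collects notation and the results that we quote. Section 2 contains the transport identity and its consequence for limits of almost optimal functions; we state them for arbitrary sequences of domains. Parts (i) and (ii) of the Main Theorem are proven in Sections 3 and 4. In the last section, we apply the same formula to the usual critical embedding and trace inequalities, and obtain extremal functions on domains which are only $C^1$.

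\section{Preliminaries}

We set
$$p'=\frac{p}{p-1},\qquad \beta=\frac{n-p}{p-1},\qquad \kappa=\frac{(p-1)\beta^p}{n-1},$$
and we will often use the relations $\beta\ps=(n-1)p'=n+\beta$ and $(\ps-1)p'=p^*$. For a Lipschitz domain $D$, with outward unit normal $\nu$, we write
$$E_D(u)=\int_D|\nabla u|^p,\qquad V_D(u)=\int_D|u|^{p^*},\qquad A_D(u)=\int_{\partial D}|u|^{\ps}.$$
These three quantities are unchanged by the \emph{rescaling} which replaces $D$ by $(D-x_0)/r$ and $u$ by $r^{(n-p)/p}u(x_0+r\,\cdot)$. They are also unchanged when $u$ is replaced by $|u|$. We denote by $c$ and $C$ positive constants which may vary from line to line.

\subsection*{The model functions}
For $\eta\in\{-1,0,1\}$ and $t\in\R$, let
$$y=x-te_n,\qquad W=\eta+|y|^{p'},\qquad U=U_{\eta,t}=W^{1-\frac np}.$$
Wherever $W>0$, we have
\begin{equation}\label{model}
U^{p^*}=W^{-n},\qquad U^{\ps}=W^{1-n},\qquad \nabla U=-\beta\,W^{-\frac np}|y|^{p'-2}y.
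\end{equation}
The function $U_{1,0}$ is the Aubin--Talenti extremal of the Sobolev inequality on $\R^n$ (see \cite{CNV04}). Let $H=\{x_n>0\}$. We say that $(\eta,t)$ is \emph{admissible} if $W>0$ on $\overline H$, that is, if $\eta=1$, or $\eta=0$ and $t<0$, or $\eta=-1$ and $t<-1$.

\begin{theorem}[\cite{MN17}]\label{half}
For every $T>0$, there is an admissible pair $(\eta,t)$ such that $\Phi_H(T)$ is attained by a constant multiple of $U_{\eta,t}$.
\end{theorem}

To an admissible pair we associate the functional
$$J_D=E_D-(n-1)\kappa\eta\,V_D+\kappa t\,A_D.$$

\begin{lemma}\label{crit}
If $(\eta,t)$ is admissible, then $\frac{d}{ds}\big|_{s=0}J_H(U+s\psi)=0$ for every $\psi\in C^\infty_c(\R^n)$, and also for $\psi=U$.
\end{lemma}

\begin{proof}
By \eqref{model} we have $|\nabla U|^{p-2}\nabla U=-\beta^{p-1}W^{-n/p'}y$. Moreover $W^{-n/p'}=U^{\ps-1}$, $\operatorname{div}(W^{-n/p'}y)=n\eta\,U^{p^*-1}$, and $y\cdot\nu=t$ on $\partial H$. Therefore
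$$\int_H|\nabla U|^{p-2}\nabla U\cdot\nabla\psi=\beta^{p-1}\left(n\eta\int_HU^{p^*-1}\psi-t\int_{\partial H}U^{\ps-1}\psi\right).$$
For $\psi=U$, the boundary term on a hemisphere of large radius $r$ is $O(r^{-\beta})$, so the formula still holds. It remains to note that $(n-1)\kappa p^*=np\beta^{p-1}$ and $\kappa\ps=p\beta^{p-1}$.
\end{proof}

\subsection*{Generalized minimizers}
The following result is used only in Section 4. Recall that $\Phi_H(0)$ is the Sobolev constant of $\R^n$.

\begin{theorem}[\cite{MNT23}]\label{general}
Let $\Omega$ be a bounded $C^1$ domain and $T>0$. There exist a non-negative $u\in W^{1,p}(\Omega)$ and numbers $v,\tau\geq0$ such that
\begin{gather*}
V_\Omega(u)+v^{p^*}=1,\qquad A_\Omega(u)+(v\tau)^{\ps}=T^{\ps},\\
E_\Omega(u)+v^p\,\Phi_H(\tau)^p=\Phi_\Omega(T)^p.
\end{gather*}
\end{theorem}

\subsection*{Optimal transport}
Let $f,g$ be non-negative integrable functions on $\R^n$ with the same positive integral, and assume that $g$ vanishes outside $B_R=\{|x|<R\}$. By the theorems of Brenier and McCann \cite{Br91}, \cite{Mc95}, \cite{Mc97}, there is a convex function $\varphi$ whose gradient pushes $f\,dx$ to $g\,dx$, and
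\begin{equation}\label{MA}
f=g(\nabla\varphi)\det\nabla^2\varphi\quad\text{almost everywhere on }\{f>0\}.
\end{equation}
Here $\nabla^2\varphi$ is the density of the absolutely continuous part of the distributional Hessian $D^2\varphi$, which is a non-negative matrix-valued measure. After replacing $\varphi$ by the supremum of its supporting affine functions with slope in $\overline B_R$, and adding a constant, we can assume that $\varphi$ is $R$-Lipschitz on $\R^n$ and $\varphi(0)=0$.

\section{Transport estimates}

The results of this section do not depend on the Lipschitz character of the domains involved, and this is what will allow us to apply them along a blow-up. We fix $R>0$, and we denote by $E_R$, $V_R$, $A_R$ the values of $E_{B_R}$, $V_{B_R}$, $A_{B_R}$ at $U_{1,0}$.

Let $D$ be a bounded Lipschitz domain and $u\in W^{1,p}(D)$ a non-negative function with $V_D(u)=V_R$. We call \emph{potential} of $u$ a function $\varphi$ as above for
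$$f=u^{p^*}\mathbf 1_D,\qquad g=(1+|x|^{p'})^{-n}\mathbf 1_{B_R}.$$
Our goal is the following.

\begin{prop}\label{limit}
Let $D_j$ be bounded Lipschitz domains, and let $u_j\in W^{1,p}(D_j)$ be non-negative functions, with potentials $\varphi_j$, such that
\begin{equation}\label{almost}
V_{D_j}(u_j)=V_R,\qquad A_{D_j}(u_j)=A_R,\qquad E_{D_j}(u_j)\to E_R.
\end{equation}
Let $O$ be a domain, each compact subset of which lies in $D_j$ for large $j$. Assume that $u_j\to u\not\equiv0$ almost everywhere in $O$, and that $\varphi_j\to\varphi$ locally uniformly. Then there exist $\ell>0$ and $x_0\in\R^n$ such that, in $O$,
$$\nabla\varphi=\ell(x-x_0),\qquad u^{\frac p{n-p}}=\frac{\ell}{1+|\nabla\varphi|^{p'}}.$$
In particular, $O$ is contained in the ball of center $x_0$ and radius $R/\ell$.
\end{prop}

\subsection*{The deficit identity}
Let $D$, $u$, $\varphi$ be as at the beginning of the section, and define on $D$
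\begin{align*}
h&=u^{\frac p{n-p}}\big(1+|\nabla\varphi|^{p'}\big),\\
Y&=\frac1p\,|\beta^{-1}\nabla u|^p+\frac1{p'}\,u^{p^*}|\nabla\varphi|^{p'}+\beta^{-1}u^{\ps-1}\nabla u\cdot\nabla\varphi.
\end{align*}
Young's inequality and the bound $|\nabla\varphi|\leq R$ give
\begin{equation}\label{young}
Y\geq0,\qquad |\nabla u|^p\leq C\,(u^{p^*}+Y),
\end{equation}
where $C$ depends only on $n,p,R$. By \eqref{MA}, we have $h^n\leq\det\nabla^2\varphi$ almost everywhere in $D$. The arithmetic-geometric mean inequality then shows that, for every constant positive definite symmetric matrix $M$ with $\det M=1$,
\begin{equation}\label{amgm}
\tr(MD^2\varphi)\geq nh\,\mathbf 1_D\quad\text{as measures on }\R^n.
\end{equation}
Finally, since $h\in L^n(D)$, we can define a linear form on $W^{1,1}(D)$ by
$$\cD(\zeta)=R\int_{\partial D}\zeta-\int_D\nabla\zeta\cdot\nabla\varphi-n\int_D\zeta h.$$
The next lemma is the argument of \cite{MV05}, in which we keep the error terms.

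\begin{lemma}\label{deficit}
We have $\cD(\zeta)\geq0$ whenever $\zeta\geq0$, and
\begin{equation}\label{id}
\cD(u^{\ps})+(n-1)p'\int_DY=\frac{E_D(u)-E_R}{\kappa}+R\,\big(A_D(u)-A_R\big).
\end{equation}
\end{lemma}

\begin{proof}
Denote by a subscript $\delta$ the convolution with a standard mollifier. By \eqref{amgm} with $M=I$, for $\zeta\geq0$ we have
$$n\int_D\zeta\,(h\mathbf 1_D)_\delta\leq\int_D\zeta\,\Delta\varphi_\delta\leq R\int_{\partial D}\zeta-\int_D\nabla\zeta\cdot\nabla\varphi_\delta.$$
The first statement follows from Fatou's lemma and dominated convergence.

The function $u^{\ps}$ belongs to $W^{1,1}(D)$ by H\"older's inequality. By the definition of $Y$,
$$-\nabla(u^{\ps})\cdot\nabla\varphi+(n-1)p'\,Y=\kappa^{-1}|\nabla u|^p+(n-1)u^{p^*}|\nabla\varphi|^{p'},$$
while $u^{\ps}h=u^{p^*}(1+|\nabla\varphi|^{p'})$. Hence the left-hand side of \eqref{id} is equal to
$$\kappa^{-1}E_D(u)+R\,A_D(u)-\int_Du^{p^*}\big(n+|\nabla\varphi|^{p'}\big).$$
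The last integral equals $\int(n+|x|^{p'})g$, so it does not depend on $D$ and $u$. To compute it, take $D=B_R$, $u=U_{1,0}$ and $\nabla\varphi=x$ on $B_R$. Then $h=1$, the form $\cD$ vanishes by the divergence theorem, and $Y=0$ by \eqref{model}. The integral is therefore $\kappa^{-1}E_R+RA_R$.
\end{proof}

\begin{rem}\label{ball}
By \eqref{id}, a multiple of $U_{1,0}$ attains $\Phi_{B_R}(T)=\Phi_B(T)$ for $T=A_R^{1/\ps}V_R^{-1/p^*}$. This ratio is continuous in $R$, and it tends to $T_n$ as $R\to0$ and to $0$ as $R\to\infty$. Every $T\in(0,T_n)$ is thus obtained for some $R$.
\end{rem}

\subsection*{Proof of Proposition \ref{limit}}
Let $h_j$, $Y_j$, $\cD_j$ be the objects associated with $u_j$. By \eqref{almost} and Lemma \ref{deficit}, we have $\int_{D_j}Y_j\to0$ and $\cD_j(u_j^{\ps})\to0$. Since $\cD_j$ is linear and non-negative, it follows that
\begin{equation}\label{local}
\cD_j(\zeta_j)\to0\quad\text{whenever }\zeta_j\in W^{1,1}(D_j)\text{ and }0\leq\zeta_j\leq u_j^{\ps}.
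\end{equation}
The sequence $u_j$ converges to $u$ weakly in $W^{1,p}_{loc}(O)$, and strongly in $L^q_{loc}(O)$ for $q<p^*$. By convexity, $\nabla\varphi_j\to\nabla\varphi$ almost everywhere. Consequently $h_j$ converges in $L^1_{loc}(O)$ to $h=u^{p/(n-p)}(1+|\nabla\varphi|^{p'})$.

We first show that $u$ is positive. By \eqref{young} we have $|\nabla u_j|\leq C(u_j^{n/(n-p)}+Y_j^{1/p})$, and the right-hand side converges in $L^1_{loc}(O)$. Hence
$$|\nabla u|\leq C\,u^{\frac n{n-p}}\quad\text{almost everywhere in }O.$$
The gradients of the functions $(u+\delta)^{-p/(n-p)}$ are then bounded independently of $\delta>0$. As $O$ is connected and $u\not\equiv0$, letting $\delta\to0$ shows that $u^{-p/(n-p)}$ is finite and locally Lipschitz in $O$. In particular $h>0$, and
$$m=\min\{u,1\}^{\ps}$$
is positive and locally Lipschitz in $O$.

Now let $\chi$ be a Lipschitz function with compact support in $O$, $0\leq\chi\leq1$, and take $\zeta_j=\chi\min\{u_j,1\}^{\ps}$ in \eqref{local}. These functions converge to $\chi m$ weakly in $W^{1,p}$, and boundedly almost everywhere. Since $\nabla\varphi_j\to\nabla\varphi$ strongly in $L^{p'}_{loc}$, we obtain
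$$-\int_O\nabla(\chi m)\cdot\nabla\varphi=n\int_O\chi m\,h.$$
Every function in $C_c^\infty(O)$ is a linear combination of two functions of the form $\chi m$. Therefore $\Delta\varphi=nh$ in $O$, in the sense of distributions.

Inequality \eqref{amgm} also passes to the limit, so that $\tr(MD^2\varphi)\geq\Delta\varphi$ in $O$. Take $M=e^{sN}$, with $N$ symmetric and trace-free, test against a non-negative function, and differentiate at $s=0$. We get $\tr(ND^2\varphi)=0$ for every such $N$, that is, $D^2\varphi=hI$. For $i\neq k$ this gives $\partial_ih=\partial_k(\partial_i\partial_k\varphi)=0$. Since $n\geq2$, the function $h$ is a constant $\ell>0$, and $\nabla\varphi=\ell(x-x_0)$ for some $x_0$. The last statement follows from $|\nabla\varphi|\leq R$. \qed

\section{Comparison with the ball and rigidity}

This section contains the proof of part (i) of the Main Theorem. The blow-ups of a Lipschitz domain are connected and unbounded, so by Proposition \ref{limit} none of them can carry a non-zero limit of almost optimal functions. To exploit this, we need a scale at which a minimizing sequence does not vanish. It is provided by the following variant of the non-vanishing lemma of concentration-compactness \cite{Li85}.

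\begin{lemma}\label{cube}
Let $D$ be a bounded Lipschitz domain and $u\in W^{1,p}(D)$ a non-negative function with $V_D(u)=V>0$ and $E_D(u)+A_D(u)\leq L$. There exists a cube $Q$, of side $r$, such that
$$\big|\{x\in D\cap Q:\ u(x)>r^{-\frac{n-p}{p}}\}\big|\geq c\,r^n,$$
where $c>0$ depends only on $n,p,V,L$.
\end{lemma}

\begin{proof}
The function $f=u^{\ps}\mathbf 1_D$ belongs to $BV(\R^n)$, and its total variation is at most $A_D(u)+\ps E_D(u)^{1/p}V^{1/p'}\leq C$. Let $n'=n/(n-1)$ and $\mu(s)=|\{f>s\}|$. The coarea formula and the isoperimetric inequality give $\int_0^\infty\mu^{1/n'}\leq C$. Since
$$V=\int f^{n'}=n'\int_0^\infty\big(s^{n'}\mu(s)\big)^{\frac1n}\mu(s)^{\frac1{n'}}\,ds,$$
there is $s>0$ with $s^{n'}\mu(s)\geq c$. By the coarea formula again, there is $\sigma\in(s/2,s)$ such that $Z=\{f>\sigma\}$ has perimeter $P(Z)\leq C/\sigma$. Define $r$ by $\sigma=r^{1-n}$. Then
$$Z=\{x\in D:\ u(x)>r^{-\frac{n-p}p}\},\qquad |Z|\geq c\,r^n,\qquad P(Z)\leq Cr^{n-1}.$$
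Tile $\R^n$ by cubes $Q$ of side $r$, and let $\theta$ be the largest value of $r^{-n}|Z\cap Q|$. If $\theta\leq1/2$, the relative isoperimetric inequality in each cube yields
$$|Z|\leq\theta^{\frac1n}r\sum_Q|Z\cap Q|^{\frac1{n'}}\leq C\theta^{\frac1n}r\,P(Z).$$
In all cases $\theta$ is bounded from below by a positive constant.
\end{proof}

\begin{theorem}\label{rigid}
Let $\Omega$ be a bounded Lipschitz domain. If $\Phi_\Omega(T)=\Phi_B(T)$ for some $T\in(0,T_n]$, then $\Omega$ is a ball.
\end{theorem}

\begin{proof}
If $T=T_n$, then $\Phi_\Omega(T_n)=0$. By the Poincar\'e inequality, a minimizing sequence has a subsequence converging in $W^{1,p}(\Omega)$ to a constant, which satisfies both constraints. This means that $|\partial\Omega|=n|B_1|^{1/n}|\Omega|^{1-1/n}$, so $\Omega$ is a ball by the equality case of the isoperimetric inequality.

Assume now that $T<T_n$, and choose $R$ as in Remark \ref{ball}. After multiplying a minimizing sequence by a constant, we get non-negative functions $u_j$ which satisfy \eqref{almost} with $D_j=\Omega$. Let $Q_j$ be the cubes given by Lemma \ref{cube}, with centers $x_j$ and sides $r_j$. The sequence $r_j$ is bounded, because $cr_j^n\leq|\Omega|$. In what follows we freely pass to subsequences. In particular, any sequence of potentials can be assumed to converge locally uniformly.

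Suppose that $r_j\to0$. Let $\tilde u_j$ be the rescaling of $u_j$ on $D_j=(\Omega-x_j)/r_j$. It still satisfies \eqref{almost}, and
\begin{equation}\label{nonzero}
|\{x\in D_j\cap Q_0:\ \tilde u_j(x)>1\}|\geq c,
\end{equation}
where $Q_0$ is the unit cube centered at the origin. If the distance from the origin to $\partial D_j$ tends to infinity, let $O=\R^n$. Otherwise, we can assume that this distance is bounded and that $x_j$ tends to a point of $\partial\Omega$. In larger and larger balls, the domains $D_j$ then coincide with the epigraphs, in a fixed direction, of uniformly Lipschitz functions. These converge locally uniformly, and we let $O$ be the open epigraph of their limit.

In both cases $O$ is an unbounded domain, its compact subsets lie in $D_j$ for large $j$, and $|(D_j\setminus O)\cap Q_0|\to0$. By Rellich's theorem, $\tilde u_j$ converges almost everywhere in $O$, and the limit is not identically zero because of \eqref{nonzero}. Proposition \ref{limit} implies that $O$ is bounded, which is a contradiction.

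Thus $r_j$ stays away from zero, and $u_j$ converges, weakly in $W^{1,p}(\Omega)$ and almost everywhere, to a function $u\not\equiv0$. We apply Proposition \ref{limit} with $O=\Omega$. It shows that $\Omega$ is contained in the ball $B'$ of center $x_0$ and radius $R/\ell$, and that $m=\min\{u,1\}^{\ps}$ is bounded from below on $\Omega$ by a positive constant. The functions $\zeta_j=\min\{u_j,1\}^{\ps}$ converge to $m$ weakly in $W^{1,p}(\Omega)$, hence their traces converge weakly too, and $h_j\to\ell$ in $L^1(\Omega)$. Passing to the limit in \eqref{local}, we find
\begin{align*}
0&=R\int_{\partial\Omega}m-\ell\int_\Omega\nabla m\cdot(x-x_0)-n\ell\int_\Omega m\\
&=\int_{\partial\Omega}m\,\big(R-\ell(x-x_0)\cdot\nu\big).
\end{align*}
As $\ell|x-x_0|\leq R$ on $\partial\Omega$, equality must hold almost everywhere on $\partial\Omega$, and then everywhere by continuity. So $\Omega$ is a non-empty open subset of $B'$ with no boundary point in $B'$. We conclude that $\Omega=B'$.
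\end{proof}

\section{Comparison with the half-space and existence}

We now turn to part (ii) of the Main Theorem. By Theorem \ref{general}, it is enough to show that a pair made of a function on $\Omega$ and a model function can be replaced by a single function on $\Omega$, with the same total constraints and smaller energy. Two effects are involved: the model function is restricted to a smaller domain, and it overlaps with the other function. We study them separately, and find that both have the favorable sign.

\subsection*{The effect of the boundary}
Let $\Omega$ be a bounded $C^1$ domain. Consider a ball which contains $\Omega$ and touches its boundary. After a rigid motion, we can assume that the contact point is the origin and that
$$\Omega\subset\{|x-\rho e_n|<\rho\}\subset H.$$
Then $\nu(0)=-e_n$, and $\Omega_\eps=\Omega/\eps$ converges to $H$ locally in the $C^1$ sense as $\eps\to0$.

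Fix an admissible pair $(\eta,t)$, and let $U=U_{\eta,t}$ and $F=U^{\ps}=W^{1-n}$. On $\overline H$, the function $F$ is $C^1$ and comparable to $(1+|x|)^{-n-\beta}$, and
\begin{equation}\label{dom}
|\nabla U|^p+U^{p^*}+(1+|x|)|\nabla F|\leq CF.
\end{equation}
We measure the difference between $\Omega_\eps$ and $H$ by the non-negative quantities
$$G(\eps)=\int_{H\setminus\Omega_\eps}F,\qquad X(\eps)=\int_{\partial\Omega_\eps}F\,(1+\nu\cdot e_n).$$

\begin{lemma}\label{boundary}
As $\eps\to0$, we have $G(\eps)\to0$ and
\begin{equation}\label{lower}
G(\eps)\geq c\,\eps\int_1^{1/\eps}r^{-\beta}\,dr\geq c\,\eps^{\min\{1,\beta\}}.
\end{equation}
The differences $E_{\Omega_\eps}(U)-E_H(U)$, $V_{\Omega_\eps}(U)-V_H(U)$ and $A_{\Omega_\eps}(U)-X(\eps)-A_H(U)$ are $O(G(\eps))$. Moreover,
\begin{equation}\label{exact}
J_{\Omega_\eps}(U)=J_H(U)-\kappa\big(G(\eps)+\eps G'(\eps)\big)+\kappa t\,X(\eps),
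\end{equation}
and there is a sequence $\eps_j\to0$ such that $G'(\eps_j)\geq0$.
\end{lemma}

\begin{proof}
The function $F$ is integrable on $H$, so $G(\eps)\to0$ by dominated convergence. The set $H\setminus\Omega_\eps$ contains the points $(x',x_n)$ with $1<|x'|<1/\eps$ and $0<x_n<\eps|x'|^2/(2\rho)$. Integrating $F$ over them gives \eqref{lower}.

The divergence theorem for the field $Fe_n$, on $\Omega_\eps$ and on $H$, shows that
$$A_{\Omega_\eps}(U)=X(\eps)-\int_{\Omega_\eps}\partial_nF=X(\eps)+A_H(U)+\int_{H\setminus\Omega_\eps}\partial_nF.$$
Together with \eqref{dom}, this bounds the three differences. It also gives
$$J_{\Omega_\eps}(U)=J_H(U)+\kappa tX(\eps)-\int_{H\setminus\Omega_\eps}\Gamma,$$
where $\Gamma=|\nabla U|^p-(n-1)\kappa\eta\,U^{p^*}-\kappa t\,\partial_nF$. Since $y\cdot\nabla F=-(n-1)p'|y|^{p'}W^{-n}$, we have
$$-\kappa\big((n-1)F+y\cdot\nabla F\big)=\big(\beta^p|y|^{p'}-(n-1)\kappa\eta\big)W^{-n}.$$
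By \eqref{model} and $x=y+te_n$, it follows that $\Gamma=-\kappa((n-1)F+x\cdot\nabla F)$. On the other hand, differentiating $G(\eps)=\int_{H\setminus\Omega}\eps^{-n}F(x/\eps)\,dx$, which is allowed by \eqref{dom}, we get
$$\eps G'(\eps)=-\int_{H\setminus\Omega_\eps}\big(nF+x\cdot\nabla F\big).$$
This proves \eqref{exact}. Finally, $G$ is positive and tends to zero at the origin, so $G'$ cannot be negative on a whole interval $(0,\eps_0)$.
\end{proof}

The H\"older continuity of the normal is only needed for the next estimate.

\begin{lemma}\label{tilt}
If $\Omega$ is of class $C^{1,\alpha}$ with $2\alpha>\min\{1,\beta\}$, then $X(\eps)=o(G(\eps))$.
\end{lemma}

\begin{proof}
By decreasing $\alpha$, we can assume that $2\alpha<1+\beta$. On $\partial\Omega$ we have $1+\nu\cdot e_n=\frac12|\nu-\nu(0)|^2\leq C|x|^{2\alpha}$. The area of $\partial\Omega_\eps\cap B_r$ is at most $Cr^{n-1}$, uniformly in $\eps$ and $r$. Therefore
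$$X(\eps)\leq C\eps^{2\alpha}\int_{\partial\Omega_\eps}(1+|x|)^{2\alpha-n-\beta}\leq C\eps^{2\alpha},$$
and we conclude by \eqref{lower}.
\end{proof}

\subsection*{Merging two functions}
Let $U_\eps=\eps^{1-n/p}U(\cdot/\eps)$, considered as a function on $\Omega$. Since $1-n/p+\beta=\beta/p$, it satisfies
\begin{equation}\label{tail}
0<U_\eps(x)\leq C\eps^{\frac\beta p}|x|^{-\beta}.
\end{equation}
Given a non-negative $u\in W^{1,p}(\Omega)$, we define
$$z_\eps=\max\{u,U_\eps\},\qquad w_\eps=\min\{u,U_\eps\}.$$
If $\mathcal F$ is any of the functionals $E_\Omega$, $V_\Omega$, $A_\Omega$, $J_\Omega$, then
\begin{equation}\label{lattice}
\mathcal F(z_\eps)=\mathcal F(u)+\mathcal F(U_\eps)-\mathcal F(w_\eps).
\end{equation}
In other words, taking the maximum discards $w_\eps$. The following lemma says that this affects the constraints much less than the energy.

\begin{lemma}\label{overlap}
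As $\eps\to0$, the quantity $V_\Omega(w_\eps)+A_\Omega(w_\eps)$ tends to zero, and it is $o\big(E_\Omega(w_\eps)+\eps^\beta\big)$.
\end{lemma}

\begin{proof}
We have $0\leq w_\eps\leq u$, and $w_\eps\to0$ away from the origin by \eqref{tail}. The first claim follows by dominated convergence. Fix a closed ball $K\subset\Omega\setminus\{0\}$. The Sobolev, trace and Poincar\'e inequalities on $\Omega$, and then \eqref{tail}, give
$$V_\Omega(w_\eps)^{\frac p{p^*}}+A_\Omega(w_\eps)^{\frac p{\ps}}\leq C\Big(E_\Omega(w_\eps)+\int_Kw_\eps^p\Big)\leq C\big(E_\Omega(w_\eps)+\eps^\beta\big).$$
As $p<\ps<p^*$, the second claim follows from the first.
\end{proof}

\begin{prop}\label{merge}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain with $2\alpha>\min\{1,\beta\}$, and let $u\in W^{1,p}(\Omega)$ be non-negative. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $D=H$ and $U=U_{\eta,t}$, with $(\eta,t)$ admissible;
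\item[(b)] $D=\R^n$, $U=U_{1,0}$ and $A_\Omega(u)>0$.
\end{itemize}
Then there exists $z\in W^{1,p}(\Omega)$ such that
\begin{gather*}
V_\Omega(z)=V_\Omega(u)+V_D(U),\qquad A_\Omega(z)=A_\Omega(u)+A_D(U),\\
E_\Omega(z)<E_\Omega(u)+E_D(U).
\end{gather*}
\end{prop}

\begin{proof}
In both cases we start from $z_\eps$, and we denote by $d_\eps\in\R^2$ its error in the two constraints:
$$d_\eps=(V_\Omega,A_\Omega)(u)+(V_D,A_D)(U)-(V_\Omega,A_\Omega)(z_\eps).$$

(a) We let $\eps$ tend to zero along the sequence of Lemma \ref{boundary}, and we set $\delta_\eps=E_\Omega(w_\eps)+\kappa G(\eps)>0$. Note that $\eps^\beta\leq CG(\eps)$. By \eqref{lattice} and the three previous lemmas, we have $d_\eps\to0$ and
\begin{equation}\label{gain}
|d_\eps|\leq C\delta_\eps,\qquad J_\Omega(z_\eps)\leq J_\Omega(u)+J_H(U)-\delta_\eps+o(\delta_\eps).
\end{equation}

It remains to restore the constraints. Let $\tilde u_\eps$ and $\tilde z_\eps=\max\{\tilde u_\eps,U\}$ be the rescalings of $u$ and $z_\eps$ on $\Omega_\eps$. In any fixed ball, the integrals defining $E$, $V$ and $A$ tend to zero for $\tilde u_\eps$, because they equal those of $u$ in a shrinking ball. In particular, the measure of $\{\tilde u_\eps>U\}$ in such a ball tends to zero. Hence the same three integrals tend to zero for $\tilde z_\eps-U=(\tilde u_\eps-U)_+$.

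Choose non-negative functions $\psi_1,\psi_2\in C_c^\infty(\R^n)$, with $\psi_1\not\equiv0$ supported in $H$ and $\psi_2\not\equiv0$ on $\partial H$. For $s\in\R^2$, write $\psi_s=s_1\psi_1+s_2\psi_2$. By what precedes and the convergence of $\Omega_\eps$ to $H$, the maps
$$s\longmapsto(V_{\Omega_\eps},A_{\Omega_\eps},J_{\Omega_\eps})(\tilde z_\eps+\psi_s)-(V_{\Omega_\eps},A_{\Omega_\eps},J_{\Omega_\eps})(\tilde z_\eps)$$
converge in $C^1_{loc}(\R^2)$ to the analogous map for $U$ on $H$. At $s=0$, the first two components of the limit have a triangular Jacobian matrix with positive diagonal, and the third one has zero differential by Lemma \ref{crit}. By the inverse function theorem, applied uniformly in $\eps$, for small $\eps$ there is $s$ with $|s|\leq C|d_\eps|$ at which the first two components equal $d_\eps$. At this point the third one is $o(\delta_\eps)$.

Let $z$ be the function on $\Omega$ whose rescaling is $\tilde z_\eps+\psi_s$. It satisfies both constraints, and $J_\Omega(z)<J_\Omega(u)+J_H(U)$ for small $\eps$ by \eqref{gain}. The terms in $V$ and $A$ on the two sides cancel, and we are left with the desired inequality for $E$.

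(b) Here we place the origin inside $\Omega$. Formulas \eqref{tail}, \eqref{lattice} and Lemma \ref{overlap} are unchanged. From \eqref{model} we get
\begin{gather*}
E_\Omega(U_\eps)\leq E_{\R^n}(U)-c\,\eps^\beta,\\
V_\Omega(U_\eps)=V_{\R^n}(U)+O(\eps^{\beta+p'}),\qquad A_\Omega(U_\eps)=O(\eps^{\beta+1}).
\end{gather*}
With $\delta_\eps=E_\Omega(w_\eps)+c\,\eps^\beta$, we thus have $d_\eps\to0$, $|d_\eps|=o(\delta_\eps)$ and
$$E_\Omega(z_\eps)\leq E_\Omega(u)+E_{\R^n}(U)-\delta_\eps.$$
Outside any neighborhood of the origin, $z_\eps\to u$ in $W^{1,p}$. Choose non-negative $\psi_1\in C^\infty_c(\Omega\setminus\{0\})$ and $\psi_2\in C^\infty_c(\R^n\setminus\{0\})$ such that $u\psi_1\not\equiv0$ and $\psi_2=1$ on $\partial\Omega$. The map $s\mapsto(V_\Omega,A_\Omega)(u+\psi_s)$ has invertible differential at $0$, because $A_\Omega(u)>0$. As in (a), we find $s$ with $|s|\leq C|d_\eps|$ such that $z=z_\eps+\psi_s$ satisfies both constraints. This changes the energy by $O(|s|)=o(\delta_\eps)$, which completes the proof.
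\end{proof}

\begin{theorem}\label{exist}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain with $2\alpha>\min\{1,\beta\}$. For every $T>0$, the infimum $\Phi_\Omega(T)$ is attained, and $\Phi_\Omega(T)<\Phi_H(T)$.
\end{theorem}

\begin{proof}
The strict inequality follows from Theorem \ref{half} and Proposition \ref{merge} (a) with $u=0$.

Let $(u,v,\tau)$ be given by Theorem \ref{general}, and suppose that $v>0$. We claim that there are a constant $a>0$ and a pair $(D,U)$ as in Proposition \ref{merge} such that
$$V_D(aU)=v^{p^*},\qquad A_D(aU)=(v\tau)^{\ps},\qquad E_D(aU)=v^p\,\Phi_H(\tau)^p.$$
If $\tau>0$, this is Theorem \ref{half}. If $\tau=0$, we take $D=\R^n$ and $U=U_{1,0}$, and we note that $A_\Omega(u)=T^{\ps}>0$. Apply Proposition \ref{merge} to $u/a$ and $U$. The function $az$ satisfies the constraints defining $\Phi_\Omega(T)$, and $E_\Omega(az)<\Phi_\Omega(T)^p$. This is impossible. Therefore $v=0$, and $u$ is a minimizer.
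\end{proof}

\begin{rem}
The gain due to the mean curvature of a $C^2$ boundary is of order $\eps$ when $\beta>1$. After rescaling, a bounded function $u$ has size $\eps^{(n-p)/p}$, which is negligible with respect to $\eps$ precisely when $n>2p$, the range of \cite{MNT23}. In the proof above we never estimate the interaction between $u$ and $U_\eps$. It is the term $-E_\Omega(w_\eps)$, and only its sign matters. For the same reason, no regularity of $u$ is needed.
\end{rem}

\section{Sobolev inequalities on $C^1$ domains}

The same formula applies to the classical problems with one constraint. For $\lambda>0$, consider the sharp constants
$$S_\lambda(\Omega)=\inf_u\frac{E_\Omega(u)+\lambda\int_\Omega|u|^p}{V_\Omega(u)^{p/p^*}},\qquad
K_\lambda(\Omega)=\inf_u\frac{E_\Omega(u)+\lambda\int_\Omega|u|^p}{A_\Omega(u)^{p/\ps}}$$
of the critical embedding and trace inequalities on $W^{1,p}(\Omega)$. Extremal functions are usually obtained by concentrating a test function at a point where the boundary is smooth and has positive mean curvature; see \cite{AM91}, \cite{W91}, \cite{DN06} for the first constant and \cite{NR10} for the second. Lemma \ref{boundary} does not involve any curvature, and for these two problems the term $X(\eps)$ is harmless.

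\begin{prop}
Let $\Omega\subset\R^n$ be a bounded $C^1$ domain and $1<p\leq\frac{n+1}2$. Then $S_\lambda(\Omega)$ and $K_\lambda(\Omega)$ are attained for every $\lambda>0$.
\end{prop}

\begin{proof}
The corresponding constants $S_0(H)$ and $K_0(H)$ of the half-space are attained respectively by $U_{1,0}$, by reflection, and by $U_{0,-1}$ \cite{Es88}, \cite{Na06}. By concentration-compactness \cite{Li85}, it suffices to show that
\begin{equation}\label{strict}
S_\lambda(\Omega)<S_0(H),\qquad K_\lambda(\Omega)<K_0(H).
\end{equation}
We recall why $C^1$ regularity is enough for this criterion. Each boundary point has neighborhoods which are flattened by maps with bi-Lipschitz constants arbitrarily close to $1$. So, for a minimizing sequence of $S_\lambda(\Omega)$ with $V_\Omega=1$ and weak limit $u$, each atom of mass $m_i$ in the limit of $|u_j|^{p^*}dx$ carries an energy of at least $S_0(H)m_i^{p/p^*}$. Then $V_\Omega(u)+\sum_i m_i=1$ and
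$$S_\lambda(\Omega)\geq S_\lambda(\Omega)V_\Omega(u)^{p/p^*}+S_0(H)\sum_im_i^{p/p^*},$$
and \eqref{strict} excludes atoms. The argument for $K_\lambda(\Omega)$ is the same.

We test both quotients with $U_\eps$, along the sequence of Lemma \ref{boundary}. The assumption on $p$ means that $\beta\geq1$. By \eqref{lower}, we have $G(\eps)\geq c\,\eps$, and $G(\eps)\geq c\,\eps|\log\eps|$ if $\beta=1$. Therefore
$$\int_\Omega U_\eps^p\leq C\eps^p\int_0^{C/\eps}(1+r)^{-\beta p}r^{n-1}dr\leq C\big(\eps^p|\log\eps|+\eps^\beta\big)=o(G(\eps)).$$

For $(\eta,t)=(1,0)$ we have $J=E-(n-1)\kappa V$, and Lemma \ref{crit} with $\psi=U$ gives $pE_H(U)=(n-1)\kappa p^*V_H(U)$. Hence, to first order in the differences of Lemma \ref{boundary}, the variation of $\log(E/V^{p/p^*})$ is the variation of $J$ divided by $E_H(U)$. As $t=0$, formula \eqref{exact} yields
$$\log\frac{S_\lambda(\Omega)}{S_0(H)}\leq-\frac{\kappa\,G(\eps)}{E_H(U)}+o(G(\eps))<0$$
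for small $\eps$.

For $(\eta,t)=(0,-1)$ we have $J=E-\kappa A$ and $pE_H(U)=\kappa\ps A_H(U)$. Since $X(\eps)\geq0$, the quotient does not decrease if we replace $A_{\Omega_\eps}(U)$ by $A_{\Omega_\eps}(U)-X(\eps)$. This removes the last term of \eqref{exact}, and the same computation gives the second inequality in \eqref{strict}.
\end{proof}

\end{document}
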